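\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gtil}{\widetilde G}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Abelianization over Noetherian schemes]{Abelianization of nonabelian cohomology over Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Avil\'es described the image of the abelianization map of a reductive group scheme by the neutrality of a gerbe on the base. We determine the separated Noetherian schemes over which, after any separated quasi-finite base change, every lift of an abelian class at the generic points extends to a global lift. As an application, the abelianization map is surjective over every separated surface over an algebraically closed field.
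\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a scheme $S$ and let $\Gtil$ be the simply connected cover of its derived group. Building on work of M.~Borovoi \cite{Bor,Bor2}, C.~Gonz\'alez-Avil\'es \cite{GA} placed the fppf hypercohomology groups $H^i_{\ab}(S,G)=\mathbb H^i(S,Z(\Gtil)\to Z(G))$ in a long sequence of pointed sets
$$
\cdots\to H^1(S,\Gtil)\to H^1(S,G)\overset{\ab^1}\longrightarrow H^1_{\ab}(S,G)\overset{\delta_1}\longrightarrow H^2(S,\Gtil)\to\cdots.
$$
By \cite[Theorem 1.1]{GA}, this sequence is exact away from $H^1_{\ab}(S,G)$, and the image of $\ab^1$ consists of the classes $y$ for which $\delta_1(y)$ is neutral. Neutrality is a global nonabelian condition, and the theorem gives no means of testing it. When it holds for all $G$ and $y$, that is, when $\ab^1$ is always surjective, $S$ is said to be \emph{of Douai type} \cite[5.2, 5.3, 5.5]{GA}. The examples collected in \cite[5.4]{GA} are certain fields and certain regular schemes of dimension at most two. They are due mostly to J.-C.~Douai (see, e.g., \cite{Do3,Do7}) and to Colliot-Th\'el\`ene, Gille and Parimala \cite{CTGP}. More recent work treats wider classes of groups over fields \cite{BK,Don}.

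In this paper we replace neutrality by a condition at the generic points, and we prescribe the generic fiber of the lift as well. We also find exactly the schemes over which this can be done.

A field $l$ has \emph{dimension $\le1$} if $\Br(l')=0$ for every finite extension $l'/l$. We call $l$ \emph{admissible} if it has dimension $\le1$ and, in case its characteristic $p$ is $2$, $3$ or $5$, it satisfies $[l:l^p]\le p$. Every $C_1$ field is admissible, and so is every finite extension of an admissible field. An \emph{arc} of $S$ with center $s$ is a morphism $\spec\Lambda\to S$, where $\Lambda$ is a discrete valuation ring, such that the closed point maps to $s$, the generic point does not, and the residue field of $\Lambda$ is finite over $\kappa(s)$. A Noetherian scheme is \emph{admissible} if the residue fields of all its arcs are admissible. This is the case if $\kappa(s)$ is admissible for every non-generic point $s$. We write $K(S)$ for the product of the residue fields at the generic points of $S$.

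\begin{theorem}\label{A}
For a separated Noetherian scheme $S$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is admissible.
\item[(ii)] For every separated quasi-finite $S$-scheme $S'$ and every reductive $S'$-group scheme $G$, the map
$$
H^1(S',G)\longrightarrow H^1_{\ab}(S',G)\times_{H^1_{\ab}(K(S'),G)}H^1(K(S'),G)
$$
is surjective.
\end{enumerate}
In particular, if $S$ is admissible, a class $y\in H^1_{\ab}(S,G)$ lies in the image of $\ab^1$ if, and only if, $\delta_1(y)$ is neutral at the generic points of $S$.
\end{theorem}

The scheme $S$ need not be normal, reduced or excellent, and its residue characteristics are arbitrary. Separatedness cannot be omitted (Remark \ref{rem}(b)). For schemes of finite type over a field, admissibility also governs the mere surjectivity of $\ab^1$. Call $S$ \emph{hereditarily of Douai type} if every separated quasi-finite $S$-scheme is of Douai type.

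\begin{theorem}\label{B}
A separated scheme of finite type over a field is hereditarily of Douai type if, and only if, it is admissible and all finite extensions of its generic residue fields are of Douai type.
\end{theorem}

\begin{corollary}\label{C}
Let $S$ be separated and of finite type over a ring $k$. Then $S$ is hereditarily of Douai type if, and only if,
\begin{enumerate}
\item[(i)] $\dim S\le2$, when $k$ is an algebraically closed field;
\item[(ii)] $\dim S\le2$ and $S(\mathbb R)$ is finite, when $k=\mathbb R$;
\item[(iii)] $\dim S\le1$, when $k=\mathbb Z$.
\end{enumerate}
\end{corollary}

Part (iii) contains \cite[Corollary 1.2]{GA}. For $G=\mathrm{PGL}_n$, part (i) implies that every $n$-torsion class in $H^2(S,\mathbb G_m)$ on such a surface is represented by an Azumaya algebra of degree $n$. For smooth surfaces this follows from the period-index theorem \cite{dJ,Li}, which we use. For singular surfaces, the existence of an Azumaya algebra of some degree is due to Schr\"oer \cite{Sch} and Mathur \cite{Ma}. We also show that Example 5.4(viii) of \cite{GA} does not hold as stated (Remark \ref{rem}(a)).

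When the base is regular or one-dimensional, the surjectivity in Theorem \ref{A}(ii) follows along familiar lines. One combines patching, as in Harder \cite{Ha}, with purity \cite{CTS} and with the local vanishing theorems of Bruhat--Tits \cite{BT3} and Gille--Izquierdo--Lucchini Arteche \cite{GIL}. The main difficulty is that purity fails at singular points of a surface. We remove the resulting obstructions by modifying a torsor along a curve through these points, in such a way that no new obstructions appear. Elementary transformations and formal gluing play a comparable role for Azumaya algebras in \cite{Sch,Ma}.

Section 2 collects facts on gerbes, groups and fields. Section 3 contains the local theory of admissible schemes and settles the regular case. Theorem \ref{A} is proved in Section 4, and Theorem \ref{B} and Corollary \ref{C} in Section 5.

\section{Preliminaries}

We work on the big fppf site, which gives the same cohomology as in \cite{GA}. A \emph{simply connected group} is a semisimple simply connected group scheme. A \emph{real} field is a formally real field.

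A gerbe $\X$ on $S$ is \emph{simply connected} if the automorphism groups of its objects are simply connected groups. It is then a smooth algebraic stack of finite presentation, \'etale locally of the form $BH$. Hence its objects and isomorphisms spread out, and they lift from $D/I$ to $D$ whenever $D$ is an $I$-adically complete Noetherian ring. We will also use formal gluing. Let $T'\to T$ be a flat morphism of Noetherian $S$-schemes which is an isomorphism over a closed subscheme with complement $U$, and let $U'$ be the inverse image of $U$. Then
\begin{equation}\label{glue}
\X(T)\simeq\X(U)\times_{\X(U')}\X(T').
\end{equation}
Indeed, the assertion is \'etale local on $T$, and for $BH$ it follows from the gluing of quasi-coherent sheaves \cite[Theorem B]{HR}; see also \cite{MB}.

\begin{lemma}\label{lift}
Let $G$ be reductive over $S$ and let $y\in H^1_{\ab}(S,G)$. There exist a simply connected gerbe $\X$ and a morphism $\X\to BG$ such that, for every $S$-scheme $T$, a $G_T$-torsor $P$ comes from $\X(T)$ if, and only if, $\ab^1[P]=y_T$.
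\end{lemma}
\begin{proof}
Let $\mathcal C=[G/\Gtil]$ be the group stack of the crossed module $\Gtil\to G$. Then $H^1_{\ab}(S,G)$ classifies $\mathcal C$-torsors, and $\ab^1$ is extension of the structure group along $G\to\mathcal C$ (\cite[Theorem 6.2]{Br}, \cite[\S\S2--3]{GA}). Let $\mathcal Y$ represent $y$, and let $\X$ be the stack of $G$-torsors $P$ equipped with an equivalence $P\wedge^G\mathcal C\simeq\mathcal Y$. The morphism $G\to\mathcal C$ is locally essentially surjective, with fiber $\Gtil$ over the unit. So $\X$ is a gerbe whose automorphism groups are the twists ${}^P\Gtil$.
\end{proof}

Let $H$ be a simply connected group. We write $Y$ for its scheme of Borel subgroups, and $hB$ for the point $hBh^{-1}$ of $Y$. Over an affine base, a Borel subgroup $B^+$ has an opposite $B^-$, and the unipotent radicals $U^\pm$ are isomorphic, as schemes, to vector bundles \cite[XXVI, \S\S2, 4]{SGA3}. The map $u\mapsto uB^-$ identifies $U^+$ with the open subscheme of Borel subgroups opposite to $B^+$. Let $\lambda\colon\mathbb G_m\to B^+\cap B^-$ be the sum of the positive coroots. In \'etale local root coordinates, the map
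\begin{equation}\label{contr}
(z,u)\mapsto\lambda(z)u\lambda(z)^{-1}
\end{equation}
multiplies each coordinate of $u\in U^+$ by a positive power of $z$. It therefore extends to a morphism $\mathbb A^1\times U^+\to U^+$ sending $\{0\}\times U^+$ to $1$. The same holds for $U^-$ and $\lambda^{-1}$.

If $D$ is a ring and $c\in D$, the \emph{$c$-adic topology} on $D[1/c]$ has the images of the ideals $c^nD$ as a basis of neighborhoods of $0$.

\begin{lemma}\label{gen}
Let $H$ be a simply connected group over a Noetherian ring $D$.
\begin{enumerate}
\item[(a)] For $c\in D$, the image of $H(D)$ is $c$-adically open in $H(D[1/c])$.
\item[(b)] If $D$ is Artinian with infinite residue fields and $B^\pm$ are opposite Borel subgroups, then $U^+(D)$ and $U^-(D)$ generate $H(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Embed $H$ in an affine space with the unit at the origin. A point near $1$ has coordinates which lift to $c^nD$, with $n$ large. The equations of $H$ take, at this lift, values in $c^nD$ which are killed by a power of $c$. For large $n$ such elements vanish.

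(b) For a field, see \cite[Lemma 64]{St}. Let $D$ be local with residue field $k$. By induction on the length, it suffices to show that the $H(k)$-conjugates of $\mathrm{Lie}\,U_k^\pm$ span $\mathrm{Lie}\,H_k$. As $H(k)$ is Zariski dense, their span is an ideal. Over $\bar k$ it contains the root spaces, and hence the differentials of the coroots. These span the Lie algebra of the maximal torus because $H$ is simply connected.
\end{proof}

Over a field of dimension $\le1$, every connected reductive group has trivial $H^1$ and is quasi-split. We refer to this as Steinberg's theorem; see \cite[8.6]{BS} for imperfect fields.

\begin{lemma}\label{fields}
\begin{enumerate}
\item[(a)] If a non-real field $k$ has an admissible finite extension $l$, then $k$ is admissible.
\item[(b)] A discrete valuation of a field of dimension $\le1$ has algebraically closed residue field.
\end{enumerate}
\end{lemma}
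\begin{proof}
(a) In characteristic $p$, the degree $[k:k^p]$ is unchanged by finite extensions. The hypothesis passes to finite extensions of $k$, so it suffices to show that $\Br(k)=0$. The absolute Galois group of $k$ is torsion-free and has an open subgroup of cohomological dimension $\le1$. Hence $\mathrm{cd}\,k\le1$ \cite{Se2}, and only the $p$-torsion in characteristic $p$ remains. Let $l_0$ be the separable closure of $k$ in $l$. Then $l\subset l_0^{1/p^n}\simeq l_0$ for some $n$, so $\Br(l_0)=0$. For $M=k_s^*/k_s^{*p}$ we have $H^1(-,M)=\Br(-)[p]$, and the corestriction $H^1(l_0,M)\to H^1(k,M)$ is onto since $\mathrm{cd}\,k\le1$.

(b) Otherwise, lift a monic irreducible polynomial of degree $d>1$ over the residue field to a monic separable one. This gives a separable extension all of whose norms have valuation divisible by $d$. But its norm map is surjective \cite[II.3.1]{Se1}.
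\end{proof}

\begin{lemma}\label{point}
If $k(\sqrt{-1})$ is admissible, then every simply connected gerbe over $k$ has an object. In particular, $k$ is of Douai type.
\end{lemma}
\begin{proof}
The band of the gerbe is that of a quasi-split group $H$ \cite[proof of 5.7]{GA}, and $H^2(k,Z(H))$ acts simply transitively on $H^2(k,H)$ \cite[IV.3.3.3]{Gir}. If $k$ is not real, it has dimension $\le1$ by Lemma \ref{fields}(a). Then $H^2(k,Z(H))=0$, because $Z(H)$ is the kernel of an isogeny of quasi-trivial tori.

Suppose that $k$ is real. Over a perfect field of virtual cohomological dimension $\le1$, a class is neutral as soon as it is neutral over all real closures \cite{FSS}. So we may assume that $k$ is real closed. We must show that $H^1(k,H^{\rm ad})\to H^2(k,Z(H))$ is onto \cite[3.8]{GA}. Since $H$ is defined over $\mathbb Q$, this is a first-order statement about $k$. It holds for $k=\mathbb R$ \cite[Theorem 5.5]{Bor2}, hence for every real closed field.
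\end{proof}

\section{Admissible schemes}

The composite of an arc with a quasi-finite morphism is an arc. Thus a quasi-finite scheme over an admissible scheme is admissible.

\begin{lemma}\label{adm}
Let $S$ be admissible and let $s\in S$ be a non-generic point.
\begin{enumerate}
\item[(a)] The field $\kappa(s)(\sqrt{-1})$ is admissible, and every simply connected gerbe on $S$ has an object over $\widehat\OO_{S,s}$.
\item[(b)] If $\dim\OO_{S,s}\ge2$, then $s$ is closed, $\kappa(s)$ is algebraically closed or real closed, and every arc with center $s$ has algebraically closed residue field.
\end{enumerate}
In particular, $\dim S\le2$.
\end{lemma}
\begin{proof}
If $s$ is an immediate specialization of $\xi$, the Krull--Akizuki theorem gives an arc with center $s$ and fraction field $\kappa(\xi)$. Now (a) follows from Lemmas \ref{fields}(a) and \ref{point}.

In (b) we can take $\xi$ non-generic. Lemma \ref{fields}(b), applied to $\kappa(\xi)(\sqrt{-1})$, shows that a finite extension of $\kappa(s)$ is algebraically closed. So $\kappa(s)$ is algebraically closed or real closed. It then has no discrete valuation, whence $s$ is closed. The assertion on arcs holds because real closed fields are not admissible.
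\end{proof}

\begin{proposition}\label{local}
Let $\Lambda$ be a complete discrete valuation ring with fraction field $E$ and admissible residue field $l$. Then $H^1(E,H)=1$ for every simply connected $\Lambda$-group $H$.
\end{proposition}
\begin{proof}
For perfect $l$ of dimension $\le1$, all simply connected $E$-groups have trivial $H^1$ \cite[Theorem 4.7]{BT3}. By \cite[Theorem 1.3 and \S2.1]{GIL}, the same is true if $l$ has dimension $\le1$, characteristic $p$, and $[l:l^p]=p$. So we may assume that $l$ has characteristic $p\ge7$. We follow the method of \cite{BT3}.

Over the maximal unramified extension $E^{\rm nr}$ the group $H$ is split, and $\mathrm{cd}_q(E^{\rm nr})\le1$ for $q=2,3,5$. Over a field of characteristic not $2$, $3$ or $5$ with the latter property, a split almost simple group not of type $A$ has trivial $H^1$ (\cite[Th\'eor\`eme $4''$]{Se3}, \cite[\S5.2]{Gi2}). So has $\mathrm{SL}_n$. Thus every class in $H^1(E,H)$ is given by a cocycle $z$ of $\mathrm{Gal}(E^{\rm nr}/E)$ in $H(E^{\rm nr})$.

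A Borel subgroup of $H_l$ determines a Galois-stable closed alcove in the building of $H$ over $E^{\rm nr}$. This alcove is a strict fundamental domain for $H(E^{\rm nr})$. The Galois action twisted by $z$ has finite orbits, hence a fixed point $x$. After changing $z$ within its class, $x$ lies in the alcove. Then $z_\sigma\sigma(x)=x$ forces $\sigma(x)=x$ and $z_\sigma x=x$. So the class comes from a torsor under the parahoric $\Lambda$-group scheme attached to $x$ \cite[\S\S4.6, 5.1]{BT2}. This group scheme is smooth. Since $H$ is simply connected and split over $E^{\rm nr}$, its special fiber is an extension of a connected reductive group by a split unipotent group. The torsor is trivial by Steinberg's theorem and Hensel's lemma.
\end{proof}

\begin{proposition}\label{codim1}
Let $\X$ be a simply connected gerbe on an admissible scheme $S$. Every object of $\X(K(S))$ extends to the complement of a finite set of closed points with two-dimensional local rings. If $S$ is regular, it extends to $S$.
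\end{proposition}
\begin{proof}
The object spreads out to an object $P$ on a dense open set $U$. Only finitely many $s\notin U$ have $\dim\OO_{S,s}=1$. For such an $s$, choose $Q\in\X(\widehat\OO_{S,s})$. The punctured spectrum of $\widehat\OO_{S,s}$ is Artinian. Its residue fields are the fraction fields of complete discrete valuation rings which are finite over $\widehat\OO_{S,s}$, and these define arcs of $S$. By Proposition \ref{local}, the $\Aut(Q)$-torsor $\Isom(Q,P)$ is trivial on the punctured spectrum. By \eqref{glue} and spreading out, $P$ extends to an open set containing $U$ and $s$. After finitely many steps we obtain the first assertion, by Lemma \ref{adm}(b).

Let $S$ be regular, let $s$ be one of the remaining points and choose $Q$ as before. A torsor under a reductive group scheme on the punctured spectrum of a two-dimensional regular local ring extends to the spectrum \cite[Th\'eor\`eme 6.13]{CTS}. Apply this to $\Isom(Q,P)$ and use \eqref{glue}.
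\end{proof}

To study singular points we deform Borel subgroups from the exceptional curve of a resolution. The use of unobstructed Borel reductions goes back to Drinfeld and Simpson \cite{DS}; see \cite{BF} for singular curves.

\begin{lemma}\label{borel}
Let $C$ be a reduced, separated and excellent Noetherian scheme of dimension $\le1$. Let $H$ be a simply connected $C$-group which is quasi-split over every residue field.
\begin{enumerate}
\item[(a)] The morphism $Y\to C$ has a section $\sigma$.
\item[(b)] If $C$ is a projective curve over a field and $\mathcal F$ is a coherent sheaf on $C$, then $\sigma$ can be chosen with $H^1(C,\mathcal F\otimes\sigma^*T_{Y/C})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x$ be one of the finitely many singular points. Then $\widehat\OO_{C,x}$ is an open subring of the product of the completions $K_v$ of $K(C)$ at the places over $x$. So $Y(\widehat\OO_{C,x})$ is a nonempty open subset of $\prod_vY(K_v)$. The generic fibers of $Y$ are smooth and rational. By weak approximation, some point of $Y(K(C))$ lies in all these open sets. It extends over the singular points by flat descent, and over the regular ones by properness.

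(b) Choose $\sigma$ as in (a). Over a regular dense open set $C^\circ$, choose $B^\pm$ such that $\sigma$, $B^+$ and $B^-$ are pairwise opposite. By weak approximation there is $c\in K(C)^*$, nonconstant on every component, which is so close to $1$ at the places over $C\setminus C^\circ$ that it is a unit there and $\lambda(c)\in H(\OO_{C,x})$ for all $x\notin C^\circ$. The reduced divisor $\Delta\subset C^\circ$ of zeros and poles of $c$ is ample. Put $\sigma_n=\lambda(c)^n\sigma$ on $C\setminus\Delta$.

Near a zero of $c$, the section $\sigma$ lies in the chart $U^+B^-$. By \eqref{contr}, $\lambda(c)^n$ acts on this chart by an endomorphism whose differential is divisible by $c^n$. Near a pole the same holds with $U^-B^+$ and $c^{-1}$. So $\sigma_n$ extends to $C$, and the differential of $\lambda(c)^n$ gives a map
$$
(\sigma^*T_{Y/C})(n\Delta)\to\sigma_n^*T_{Y/C}
$$
which is bijective off $\Delta$. After tensoring with $\mathcal F$, it is therefore surjective on $H^1$. By Serre vanishing, $\sigma_n$ has the required property for large $n$.
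\end{proof}

\begin{proposition}\label{triv}
Let $S$ be admissible, let $A=\widehat\OO_{S,s}$ have dimension two, and let $f$ lie in its maximal ideal $\m$. Then $H^1(A[1/f],H)=1$ for every simply connected $A$-group $H$.
\end{proposition}
\begin{proof}
We first show that, for every prime $\mathfrak p\ne\m$ with residue field $E$, the group $H_E$ is quasi-split and $H^1(E,H)=1$. If $\dim A/\mathfrak p=1$, then $E$ is a complete discretely valued field with algebraically closed residue field, by Lemma \ref{adm}(b). It is $C_1$ by Lang's theorem, and Steinberg's theorem applies.

Suppose that $\dim A/\mathfrak p=2$. Let $X\to\spec A/\mathfrak p$ be a resolution of singularities \cite{Lip}. After blowing up a point, we may assume that the reduced closed fiber $C$ is a projective curve. Through each closed point $z\in C$ passes a regular germ of a curve on $X$ which is not contained in $C$. It defines an arc of $S$, so $\kappa(z)$ is algebraically closed. Hence the function fields of $C$ are not real, and they are admissible by Tsen's theorem and Lemma \ref{fields}(a). The residue fields of the non-generic points of $X\setminus C$ are finite over the $C_1$ fields considered above. So $X$ is admissible.

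Let $T$ be an $H_E$-torsor. By Proposition \ref{codim1} it extends to $X$. Let $Y'\to X$ be the scheme of Borel subgroups of the twisted group ${}^TH$. Let $N$ be the ideal of $C$ and choose $r$ with $N^r\subset\m\OO_X$. Lemma \ref{borel} gives $\sigma\in Y'(C)$ such that
$$
H^1(C,(N^j/N^{j+1})\otimes\sigma^*T_{Y'/X})=0\qquad(0\le j<r).
$$
Consider the filtration of $\OO_X$ by the ideals $\m^nN^j+\m^{n+1}\OO_X$. Each successive quotient is a quotient of a finite sum of copies of some $N^j/N^{j+1}$ with $j<r$. Since $H^1$ is right exact on $C$, all obstructions to lifting $\sigma$ along this filtration vanish. By Grothendieck's existence theorem, $Y'(X)\ne\emptyset$.

Taking $T$ trivial, we see that $H_E$ has a Borel subgroup $B$. For arbitrary $T$, we see that $T/B=Y'_E$ has a rational point, so that $T$ reduces to $B$. As $B$ is an extension of a quasi-trivial torus by a split unipotent group, $T$ is trivial.

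We conclude by the approximation argument of \cite{Ha}. By smoothness we may replace $A[1/f]$ by its reduced quotient $D$. By Lemma \ref{borel}(a), $H_D$ has opposite Borel subgroups. By the above, an $H_D$-torsor is trivial over $D[1/b]$ for some nonzerodivisor $b$, and also over the $b$-adic completion $\widehat D$. It is thus given by a double coset in
$$
H(D[1/b])\backslash H(\widehat D[1/b])/H(\widehat D).
$$
The ring $\widehat D[1/b]$ is Artinian with infinite residue fields, and $U^\pm(D[1/b])$ is dense in $U^\pm(\widehat D[1/b])$. By Lemma \ref{gen}, the left-hand group has dense image and the right-hand group has open image. So there is only one double coset.
\end{proof}

\section{The main theorem}

We begin with a form of Newton's method, in the spirit of \cite[Lemme 1]{El}. Let $(A,\m)$ be a complete Noetherian local ring with punctured spectrum $V$, and let $\spec\Phi\subset V$ be an Artinian closed subscheme. Put $I=\ker(A\to\Phi)$. For every $u\in\m$ which is invertible in $\Phi$ we have $\Phi=(A/I)[1/u]$ and $I\cap u^nA=u^nI$. We give $\Phi$ the $u$-adic topology, which does not depend on $u$. The units of $\Phi$ form an open set on which inversion is continuous. So the $\Phi$-points of any $\Phi$-scheme of finite type carry a natural topology.

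\begin{lemma}\label{open}
Let $H$ be a smooth affine $V$-group scheme of constant relative dimension. Then the image of $H(V)\to H(\Phi)$ is open.
\end{lemma}
\begin{proof}
Since $V$ is quasi-affine, $H$ is a closed subscheme of some $\mathbb A^d_V$, with the unit at the origin. It is cut out by an ideal $J\subset(X)$ of $A[X]=A[X_1,\dots,X_d]$. Over the semilocalization of $A$ at the points of $\spec\Phi$, the module $J/(X)J$ is a free direct summand of $(X)/(X)^2$. Choose $\varphi=(\varphi_1,\dots,\varphi_r)$ in $J$ giving a basis. By Nakayama's lemma and by clearing denominators, there are $\psi\in A[X]$, an element $u\in\m\cap\psi(0)A$ invertible in $\Phi$, and a matrix $M_0$ over $A$, such that
$$
\psi J\subset(\varphi),\qquad d\varphi(0)M_0=u\cdot1_r.
$$

A point of $H(\Phi)$ near $1$ lifts to some $y\in u^nA^d$, with $n\ge3$ large. Then $\varphi(y)\in u^nIA^r$, say $\varphi(y)=-u^2e$ with $e\in u^{n-2}IA^r$. The matrix $d\varphi(y)M_0$ is $u$ times an invertible matrix, so $d\varphi(y)M=u\cdot1_r$ for some $M$. Hence
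$$
\varphi(y+uM\epsilon)=u^2\bigl(-e+\epsilon+q(\epsilon)\bigr),
$$
where the polynomial map $q$ has only terms of degree $\ge2$. The equation $\epsilon=e-q(\epsilon)$ is solved by iteration in $u^{n-2}IA^r$. We obtain $y'\in u^{n-1}A^d$ with $y'\equiv y\bmod I$ and $\varphi(y')=0$.

Now $\psi(y')$ is $\psi(0)$ times a unit. So the values at $y'$ of the elements of $J$ are killed by $u$. They also lie in $u^{n-1}A$, hence vanish if $n$ is large. Thus $y'\in H(V)$.
\end{proof}

\begin{theorem}\label{main}
Let $\X$ be a simply connected gerbe on a separated admissible scheme $S$. Then every object of $\X(K(S))$ extends to $S$.
\end{theorem}

We first set up the proof. By Proposition \ref{codim1}, the given object extends to $P\in\X(S\setminus F_0)$, where $F_0$ is a finite set of closed points with two-dimensional local rings. Put $H=\Aut(P)$. We will use twice the following fact: in a separated Noetherian scheme, finitely many points with local rings of dimension $\le1$ lie in a common affine open set \cite[Tag 09NN]{Stacks}.

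For $x\in F_0$, choose a system of parameters $a,b$ of $\OO_{S,x}$ with $a$ in no minimal prime. A minimal prime contains $a^2+b^{2n}$ for at most one $n\ge1$. So some $f_x=a^2+b^{2n}$ lies in no minimal prime. The primes which are minimal over $f_x$ have height one and do not contain $b$. Their residue fields therefore contain $\sqrt{-1}$, and are admissible by Lemma \ref{adm}(a). Let $C\subset S$ be the reduced union of the closures of these primes, for all $x\in F_0$. By Lemma \ref{adm}(b), $C$ is one-dimensional and $\dim\OO_{S,x}=2$ at each of its closed points. It contains no generic point of $S$.

Choose an affine open set $\spec R_0\subset S\setminus F_0$ containing the generic points of $C$. After shrinking it, we may assume that $C^\circ=C\cap\spec R_0$ is the zero set of one element $t\in R_0$ and, by Steinberg's theorem, that $H$ has a Borel subgroup over $C^\circ$. Let $R$ be the $t$-adic completion of $R_0$. Then $H_R$ has opposite Borel subgroups $B^\pm$, with a cocharacter $\lambda$ as in \eqref{contr}.

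The finite set $F=C\setminus C^\circ$ contains $F_0$ and meets every component of $C$. Put $A=\prod_{x\in F}\widehat\OO_{S,x}$. Let $V$ and $W$ be the inverse images in $\spec A$ of $S\setminus F$ and $S\setminus C$. Then $V\setminus W$ consists of finitely many closed points of $V$, of height one. Let $L$ be the product of the completed local rings of $V$ at these points. There is a natural map $R\to L$. The ring $L$ is $t$-adically complete, and $L[1/t]$ is Artinian with infinite residue fields. Each $\spec L/t^mL$ is an Artinian closed subscheme of $V$, so $L/t^mL$ is topologized as above.

\begin{lemma}\label{dense}
Let $m\ge1$ and $\Phi=L/t^mL$. Then $H(R)B^-$ is dense in $Y(\Phi)$.
\end{lemma}
\begin{proof}
Put $\bar R=R/t^mR$, and let $\Phi_0$ be the product of the localizations of $\bar R$ at its minimal primes. We need two consequences of separatedness.

First, $\Phi_0$ is dense in $\Phi$. Indeed, $F$ lies in an affine open subset of the schematic closure of $\spec\bar R$ in $S$. Let $D$ be the semilocal ring of this closure at $F$, and let $u$ be in the Jacobson radical of $D$ and in no minimal prime. Then $\Phi_0=D[1/u]$ and $\Phi=\widehat D[1/u]$.

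Second, there is $c\in\bar R$, invertible in $\Phi$, such that $c^{-n}\to0$ in $\Phi$. The residue fields of $\Phi$ carry discrete valuations $\nu_1,\dots,\nu_r$ with centers in $F$. As $S$ is separated, $\nu_i$ has no center on $C^\circ$, so $\nu_i(c_i)<0$ for some $c_i\in\bar R$. If $\nu_j(c)<0$ for $j<i$ while $\nu_i(c)\ge0$, then $c^n+c_i$ has negative valuation for all $j\le i$ when $n$ is large. So we can find $c$ with all $\nu_i(c)<0$. A power of $c^{-1}$ is then the sum of an element of the image of $u\widehat D$ and a nilpotent element, whence $c^{-n}\to0$.

The Borel subgroups opposite to both $B^+$ and $B^-$ form a dense open subset of $Y(\Phi)$. Indeed, over each local factor of $\Phi$, every point lies in a big cell, which is an affine space, and a nonzero polynomial over a nontrivially valued field does not vanish on a nonempty open set. So it suffices to approximate the points $vB^-$ which are opposite to $B^-$ and have $v\in U^+(\Phi_0)$.

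As the residue fields of $\Phi_0$ are infinite, there is $w\in U^-(\Phi_0)$ with $wB^+$ opposite to $B^+$. Both $v$ and $w$ are defined over $\bar R[1/b]$, for some $b\in\bar R$ invertible in $\Phi_0$. Replacing $c$ by $bc^n$ with $n$ large, we may assume that they are defined over $\bar R[1/c]$. Put $\theta=\lambda(c)$ and
$$
\gamma_n=v\,\theta^{-n}w\,\theta^n\,v^{-1}\in H(\bar R[1/c]).
$$
By \eqref{contr}, $\gamma_n\to1$ in the $c$-adic topology. By Lemma \ref{gen}(a), for large $n$ the element $\gamma_n$ comes from $H(\bar R)$, hence from $H(R)$.

We now compute in $Y(\Phi)$, where it is $c^{-n}$ that tends to $0$. Since $v^{-1}B^-$ is opposite to $B^-$, it lies in $U^-(\Phi)B^+$. By \eqref{contr}, $\theta^nv^{-1}B^-\to B^+$. So $w\theta^nv^{-1}B^-$ tends to $wB^+$, which lies in the open set $U^+(\Phi)B^-$. Thus, for large $n$, we have $w\theta^nv^{-1}B^-=v_nB^-$ with $(v_n)$ convergent in $U^+(\Phi)$. By \eqref{contr} again, $\theta^{-n}v_n\theta^n\to1$. Hence $\gamma_nB^-\to vB^-$.
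\end{proof}

For $g\in H(L[1/t])$, let $P_g\in\X(V)$ be the object which corresponds under \eqref{glue} to the triple $(P_W,P_L,g)$. An isomorphism $P_g\to P_{g'}$ is a pair $(h_W,h_L)\in H(W)\times H(L)$ with $h_Wg=g'h_L$. Here and below we omit the natural maps to $H(L[1/t])$ from the notation.

\begin{proposition}\label{modif}
For every $g\in H(L[1/t])$ there is $\gamma\in H(R[1/t])$ such that $P_g\simeq P_\gamma$.
\end{proposition}
\begin{proof}
Put $\tau=\lambda(t)\in H(R[1/t])$. By \eqref{contr} and Lemma \ref{gen}(a), each element of $U^\pm(L[1/t])$ is conjugated into the image of $H(L)$ by a power of $\tau$. By Lemma \ref{gen}(b), we can therefore write
$$
g=\gamma\,k_1\tau^{\pm1}k_2\tau^{\pm1}\cdots k_r\tau^{\pm1}k_{r+1},\qquad\gamma\in H(R[1/t]),\quad k_i\in H(L).
$$
We use induction on $r$, the case $r=0$ being clear. Exchanging $B^+$ and $B^-$ replaces $\tau$ by $\tau^{-1}$, so we may assume that $g=\gamma k_1\tau g'$, where $g'=k_2\tau^{\pm1}\cdots k_{r+1}$. By Lemma \ref{gen}(a), there is $m$ such that
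\begin{equation}\label{cong}
k\,\tau g'\in\tau g'H(L)\quad\text{for all }k\in H(L)\text{ with }k\equiv1\bmod t^m.
\end{equation}

Put $\Phi=L/t^mL$. The $V$-group $\Aut(P_{\gamma k_1})$ is identified with $H$ over $L$. By Lemma \ref{open}, applied to each factor of $A$, its global sections have an open image $\Omega$ in $H(\Phi)$. So $k_1(\Omega\cap U^+(\Phi))B^-$ is a nonempty open subset of $Y(\Phi)$. By Lemma \ref{dense}, it contains $\gamma_1B^-$ for some $\gamma_1\in H(R)$. Since $B^-$ is its own normalizer and $B^-(L)\to B^-(\Phi)$ is onto, we obtain an equality
$$
\gamma_1b=k_1h_Lk\quad\text{in }H(L),
$$
where $b\in B^-(L)$, $k\equiv1\bmod t^m$, and $(h_W,h_L)$ is an automorphism of $P_{\gamma k_1}$. By \eqref{cong},
$$
(\gamma\gamma_1\tau)(\tau^{-1}b\tau)g'=\gamma k_1h_Lk\tau g'=h_W\gamma k_1k\tau g'\in h_W\,g\,H(L).
$$
By \eqref{contr}, $\tau^{-1}b\tau$ comes from $H(L)$. So the left-hand side has the same form as $g$, with $r-1$ in place of $r$, and it defines an object isomorphic to $P_g$.
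\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $Q\in\X(A)$ by Lemma \ref{adm}(a), taking $Q=P$ on the factors with $x\notin F_0$. On a factor with $x\in F_0$, the element $f_x$ is invertible on $W$, and $\Isom(Q,P)$ is trivial over $\widehat\OO_{S,x}[1/f_x]$ by Proposition \ref{triv}. So $Q_W\simeq P_W$. The residue fields of $L$ are $C_1$, as in the proof of that proposition, so also $Q_L\simeq P_L$. Hence $Q_V\simeq P_g$ for some $g$. By Proposition \ref{modif}, $Q_V\simeq P_\gamma$ with $\gamma\in H(R[1/t])$.

Apply \eqref{glue} to $\spec R\to S\setminus F$. The triple $(P_{S\setminus C},P_R,\gamma)$ defines an object $P'$ on $S\setminus F$, and $P'_V\simeq P_\gamma\simeq Q_V$. By \eqref{glue} for $\spec A\to S$, the objects $P'$ and $Q$ glue to an object on $S$. It agrees with $P$ off $C$, and in particular at the generic points.
\end{proof}

For the converse we need a standard fact on an Azumaya algebra $\mathcal A$ over a discrete valuation ring with valuation $\nu$, fraction field $E$ and residue field $l$:
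\begin{equation}\label{nrd}
\nu(\Nrd\mathcal A_E^*)\subset\mathrm{ind}(\mathcal A_l)\,\mathbb Z.
\end{equation}
Indeed, over the completion, $\mathcal A_E$ is a matrix algebra over an unramified division algebra of degree $\mathrm{ind}(\mathcal A_l)$. The next lemma accounts for the primes $2$, $3$ and $5$.

\begin{lemma}\label{wild}
Let $E_0$ be a henselian discretely valued field whose residue field $l$ is separably closed of characteristic $p\in\{2,3,5\}$, with $[l:l^p]\ge p^2$. Let $G$ be split of type $G_2$, $F_4$ or $E_8$, according as $p=2$, $3$ or $5$. Then $H^1(E,G)\ne1$ for some finite extension $E/E_0$.
\end{lemma}
\begin{proof}
Let $E$ be obtained by adjoining the $p$-th roots of unity. It satisfies the same hypotheses, and we keep the notation $l$. Kummer or Artin--Schreier theory gives a totally ramified cyclic extension $E'/E$ of degree $p$. Choose units $a,b$ of $E$ with $p$-independent residues.

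If $d$ is a unit in a field extension of $E$ of degree $p$, or in a central division algebra of degree $p$, then its (reduced) characteristic polynomial reduces to $(X-\bar d)^p$, by Hensel's lemma. So its norm has residue $\bar d^{\,p}$. It follows that $a$ is not a norm from $E'$, so the cyclic algebra $D=(E'/E,a)$ is a division algebra. Its ramification index is at least $p$ and its residue algebra contains $l(\bar a^{1/p})$. As $\dim_ED=p^2$, the residue algebra equals $l(\bar a^{1/p})$. Since $\bar b\notin l^p(\bar a)$, the element $b$ is not a reduced norm. It thus defines a nontrivial class in $H^1(E,\mathrm{SL}_1(D))$.

The Rost invariant is defined in all characteristics, and a homomorphism multiplies it by the Dynkin index \cite{GMS}. For $\mathrm{SL}_1(D)$ with $D$ of prime degree, its kernel is trivial (\cite[Theorem 12.2]{MS}, and \cite[Th\'eor\`eme 6]{Gi1} when the degree is the characteristic).

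The group $G$ has a subgroup $M=(\mathrm{SL}_p\times\mathrm{SL}_p)/\mu_p$ of maximal rank. Here $\mu_p$ is embedded by $z\mapsto(z,z^j)$ with $j$ prime to $p$, and the first factor is generated by long root subgroups. Let $D'$ be the algebra of degree $p$ with $[D']=j[D]$. The class of $(D,D')$ in $H^1(E,M^{\rm ad})$ lifts to $H^1(E,M)$, because its obstruction in $H^2(E,(\mu_p\times\mu_p)/\mu_p)$ is zero. Twisting by a lift gives a homomorphism $\mathrm{SL}_1(D)\to G'$ of Dynkin index one, and a bijection $H^1(E,G')\simeq H^1(E,G)$. The image of $b$ in $H^1(E,G')$ has nonzero Rost invariant. So both sets have more than one element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (i). Then $S'$ is separated and admissible, and (ii) follows from Lemma \ref{lift} and Theorem \ref{main}. The last assertion of the theorem follows from (ii) and from \cite[Theorem 1.1]{GA} over $K(S)$.

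Assume (ii). For simply connected $G$ we have $H^1_{\ab}=0$, so every $G$-torsor over $K(S')$ extends to $S'$. Suppose that an arc $\spec\Lambda\to S$, with center $s$, has a non-admissible residue field $l$. Replace $S$ by an affine neighborhood of $s$ in the reduced closure of the image of the arc. Then $S$ is integral, with function field $K$. Replace $\Lambda$ by $\Lambda\cap K$. Its residue field lies between $\kappa(s)$ and $l$, so it is still not admissible; we again call it $l$.

Suppose first that $\Br(l')\ne0$ for a finite extension $l'/l$. Let $l_0$ be the separable closure of $\kappa(s)$ in $l'$. As $l'/l_0$ is purely inseparable, $\Br(l_0)\to\Br(l')$ is onto. So there are an affine \'etale $S$-scheme $S'$, a point over $s$ with residue field $l_0$, and an Azumaya algebra $\mathcal A$ on $S'$ whose fiber at this point is not split by $l'$. Localize $S'\times_S\spec\Lambda$ at the image of its natural $l'$-point. We obtain a discrete valuation ring $\Lambda'$ whose fraction field is a factor of $K(S')$ and whose residue field does not split $\mathcal A$. Let $\pi$ be a uniformizer. Every $\mathrm{SL}_1(\mathcal A)$-torsor over $\Lambda'$ is given by an equation $\Nrd=u$ with $u$ a unit. By \eqref{nrd}, the torsor $\Nrd=\pi$ does not extend to $\Lambda'$. So it does not extend to $S'$, a contradiction.

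Otherwise $l$ has characteristic $p\in\{2,3,5\}$ and $[l:l^p]\ge p^2$. Apply Lemma \ref{wild} to the fraction field of the strict henselization of $\Lambda$. We obtain a nontrivial $G$-torsor over an algebraic extension $E$ of $K$. It is defined over a finite subextension $K'$. Let $S'$ be an integral finite $S$-scheme with function field $K'$. The spectrum of the strictly henselian valuation ring of $E$ maps to $S'$, so every $G$-torsor on $S'$ is trivial over $E$. This is again a contradiction.
\end{proof}

\section{Applications}

\begin{corollary}\label{douai}
Let $S$ be a separated admissible scheme whose generic residue fields are of Douai type. Then $S$ is of Douai type. Thus, for every reductive $S$-group scheme $G$, the sequence
$$
1\to H^1(S,\Gtil)/H^0_{\ab}(S,G)\to H^1(S,G)\overset{\ab^1}\longrightarrow H^1_{\ab}(S,G)\to1
$$
is exact, and the neutral classes of $H^2(S,G)$ form the kernel of $\ab^2$.
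\end{corollary}
\begin{proof}
Combine Theorem \ref{A} with \cite[Theorem 5.5]{GA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S$ be separated and of finite type over a field $k$. Suppose that it satisfies the two conditions, and let $S'$ be separated and quasi-finite over $S$. The generic residue fields of $S'$ are of Douai type, either by hypothesis or by Lemmas \ref{adm}(a) and \ref{point}. So Corollary \ref{douai} applies to $S'$.

Conversely, let $S$ be hereditarily of Douai type. This property passes to separated quasi-finite $S$-schemes. By spreading out, it also passes to their filtered limits with affine transition maps. In particular, finite extensions of residue fields of $S$ are of Douai type. Suppose that some arc, with center $s$, has a non-admissible residue field. We may take $S$ affine. Lifting a transcendence basis of $\kappa(s)/k$ and localizing, we may enlarge $k$ so that $s$ is closed.

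We claim that there are a non-admissible finite extension $l/k$ and a smooth connected affine $l$-curve $X$, quasi-finite over $S$, with a point $x_0\in X(l)$. In characteristic zero, the completed arc is a nonconstant $l[[t]]$-point of $S$, where $l$ is its residue field. By \cite{Gr} it can be approximated by a point with values in the henselization of $l[t]_{(t)}$, and this yields $X$. In positive characteristic, no finite extension of $k$ is admissible, by Lemma \ref{fields}(a). We then take any curve in $S$ and extend scalars until its reduction has a smooth rational point. This proves the claim. After enlarging $l$, either $\Br(l)\ne0$, or $l$ has characteristic $p>0$ and $[l:l^p]\ge p^2$.

In the first case, let $D$ be a central division $l$-algebra of degree $n>1$, with a separable maximal subfield $l'$. By weak approximation and Krasner's lemma, there is an \'etale $l(X)$-algebra of degree $n$ which is split over the completion at $x_0$ and is induced by $l'/l$ over the completion at each place at infinity. Let $X'$ be the normalization of $X$ in this algebra. It has an $l$-point, and the residue fields of its places at infinity contain $l'$. So the degree over $l$ induces a surjection $\Pic X'\to\mathbb Z/n$.

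For $G=\mathrm{GL}_1(D)$, the map $\ab^1$ is the reduced norm $H^1(X',G)\to\Pic X'$. A $G$-torsor is Zariski locally trivial. By \eqref{nrd}, its reduced norm is the class of a divisor whose coefficient at each $x$ is a multiple of $\mathrm{ind}(D_{\kappa(x)})$. Since $n$ divides $[\kappa(x):l]\,\mathrm{ind}(D_{\kappa(x)})$, this class maps to $0$ in $\mathbb Z/n$. So $X'$ is not of Douai type, a contradiction.

In the second case, let $a,b\in l$ be $p$-independent and let $t$ be a uniformizer at $x_0$. Consider the tensor product of cyclic algebras
$$
D=[t^{-1},a)\otimes[t^{-p-1},b),
$$
which has period dividing $p$. The two Artin--Schreier equations define a totally ramified extension of $\mathbb F_p((t))$ of degree $p^2$, and hence such an extension $E$ of $l((t))$. Over $l((t))$, the algebra $D$ becomes $\bigoplus_{0\le i,j<p}Ey^iz^j$, with $y^p=a$, $z^p=b$ and $yz=zy$. A uniformizer $\pi$ of $E$ normalizes the order $\bigoplus\OO_Ey^iz^j$, and the quotient of this order by $\pi$ is the field $l(a^{1/p},b^{1/p})$. So every nonzero element is a power of $\pi$ times a unit, and $D$ has index $p^2$. Thus $H^1(l(X),\mathrm{PGL}_p)\to H^2(l(X),\mu_p)$ is not onto, a contradiction.
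\end{proof}

In characteristic zero, the next lemma is contained in the proof of \cite[Theorem 2.1]{CTGP}; see \cite[5.4(vi)]{GA}. We give an argument valid in all characteristics.

\begin{lemma}\label{surf}
The function field $K$ of a surface over an algebraically closed field is of Douai type.
\end{lemma}
\begin{proof}
The field $K$ and its finite extensions are $C_2$, and period equals index over them \cite{dJ,Li}. We must show that $d_H\colon H^1(K,H^{\rm ad})\to H^2(K,Z(H))$ is onto for every simply connected $H$. Inner twisting changes $d_H$ by a translation, so we may take $H$ quasi-split.

Consider the simple roots whose fundamental weights are not in the root lattice, and let $H_1$ be the derived group of the corresponding Levi subgroup. It is simply connected, and it contains $Z(H)$ because the other fundamental weights vanish on $Z(H)$. Inspection of the Dynkin diagrams shows that its simple factors have type $A$. If $d_{H_1}$ is onto, then so is $H^1(K,H_1/Z(H))\to H^2(K,Z(H))$ \cite[3.8, 3.9(a), 4.5]{GA}, and this map factors through $d_H$. By Shapiro's lemma, we are reduced to absolutely almost simple groups of type $A_{n-1}$. For $\mathrm{SL}_n$, the assertion follows from the equality of period and index.

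Let $H$ be of outer type, split by the quadratic extension $E/K$. Then $Z(H)$ is the $n$-torsion of the norm one torus $T$ of $E/K$. Let $\alpha\in H^2(K,Z(H))$. Its image in $H^2(K,T)=\ker(\mathrm{cor}\colon\Br(E)\to\Br(K))$ is the class of an algebra $B=M_r(D)$ of degree $n$, where the division algebra $D$ has a unitary involution \cite[3.1]{KMRT}. Give $B$ the conjugate transpose involution. After twisting, we may assume that $H=\mathrm{SU}(B)$ and that $\alpha$ is the boundary of a class in $H^1(K,T)=K^*/N_{E/K}E^*$.

In view of the central extension
$$
1\to Z(H)\to\mathrm U(B)\to H^{\rm ad}\times T\to1,
$$
it now suffices to show that $\Nrd\colon H^1(K,\mathrm U(B))\to H^1(K,T)$ is onto. By \cite[\S29]{KMRT}, this holds if every $c\in K^*$ is the reduced norm of a symmetric element of $B$. Let $d=\deg D$. The form $\Nrd(s)-cz^d$, with $s\in D$ symmetric and $z\in K$, has degree $d$ in $d^2+1$ variables. It has a nontrivial zero, and $z\ne0$ since $D$ is a division algebra. Then $\mathrm{diag}(s/z,1,\dots,1)$ has reduced norm $c$.
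\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In (i) and (ii), the bound $\dim S\le2$ is necessary by Theorem \ref{B} and Lemma \ref{adm}. We assume it and check the conditions of Theorem \ref{B}.

(i) The scheme $S$ is admissible by Tsen's theorem. The second condition holds by Lemmas \ref{point} and \ref{surf}.

(ii) If $S(\mathbb R)$ is infinite, a positive-dimensional component of its Zariski closure has a smooth real point. This point is the center of an arc with residue field $\mathbb R$, so $S$ is not admissible. If $S(\mathbb R)$ is finite, the residue fields of non-closed points are not real, by the Artin--Lang theorem. So the residue field of an arc is not real. It has transcendence degree $\le1$ over $\mathbb R$, and is admissible by Tsen's theorem and Lemma \ref{fields}(a). By Lemma \ref{point}, it remains to treat non-real function fields of real surfaces. These have cohomological dimension two \cite{Se2}, and period equals index over them \cite{Be,dJ}. They are of Douai type by \cite[5.4(vi)]{GA}.

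(iii) Let $\dim S\le1$. The non-generic residue fields of a quasi-finite $S$-scheme are finite, and the generic ones are finite or global. So Corollary \ref{douai} applies, by Lemma \ref{point} and \cite[5.4(ii)]{GA}. If $\dim S\ge2$, then $S_{\mathbb Q}$ or some $S_{\mathbb F_p}$ has a non-generic point whose residue field is global. That fiber is not admissible, by Lemma \ref{adm}(a). By Theorem \ref{B} it is not hereditarily of Douai type, and hence neither is $S$.
\end{proof}

\begin{remarks}\label{rem}\indent
\begin{enumerate}
\item[(a)] Let $X$ be a smooth projective curve with a rational point over a field $l$, and let $D$ be a central division $l$-algebra of degree $n>1$. As in the proof of Theorem \ref{B}, the image of $\ab^1\colon H^1(X,\mathrm{GL}_1(D))\to\Pic X$ contains only classes of degree divisible by $n$, although every class lifts generically. So $X$ is not of Douai type. In particular, $\mathbb P^1_{\mathbb Q_p}$ is a counterexample to \cite[Example 5.4(viii)]{GA}. The last assertion of Theorem \ref{A} thus fails for general regular curves.

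\item[(b)] Glue two copies of the affine quadric cone over $\mathbb C$ along the smooth locus. This surface is admissible and its function field is of Douai type. It carries a class of order two in $H^2(S,\mathbb G_m)$ which is represented by no Azumaya algebra \cite{EHKV}, so it is not of Douai type. Separatedness is therefore needed in Theorems \ref{A} and \ref{main}. By Proposition \ref{codim1}, it is not needed in Theorem \ref{main} when $S$ is regular or one-dimensional.

\item[(c)] Theorem \ref{B}, unlike Theorem \ref{A}, does not extend to all separated Noetherian schemes. The scheme $\spec\mathbb R[[t]]$ is not admissible, yet it is hereditarily of Douai type by Lemma \ref{point} and Hensel's lemma.
\end{enumerate}
\end{remarks}

\end{document}
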